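\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{{\cal S}^{n\times n}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A short proof of the upper bound at isolated singularities
of conformally invariant fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $n\ge3$. Caffarelli, Gidas and Spruck \cite{CGS} showed that a positive
solution of $-\Delta u=u^{\frac{n+2}{n-2}}$ in a punctured ball is
$O(|x|^{\frac{2-n}2})$ and asymptotically radial near the puncture. Y.Y. Li
\cite{Li} extended these results to general conformally invariant fully
nonlinear elliptic equations, with no concavity or homogeneity assumption.
We give a short, self-contained proof of Li's upper bound under his
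hypotheses. His two symmetry theorems follow from the same argument.

Write $\Sym$ for the real symmetric $n\times n$ matrices, $\Sym_+$ for the
positive definite ones, $B_r(x)$ for an open ball, and $B_r=B_r(0)$. Let
$U\subset\Sym$ be open and $F\in C^1(U)$. The conditions on $(F,U)$ are
\begin{gather}
O^{-1}UO=U,\quad F(O^{-1}MO)=F(M),\qquad\forall\ O\in O(n),\ M\in U,
\label{inv}\\
U\cap\{M+tN\mid t>0\}\ \mbox{is convex},\qquad
\forall\ M\in\Sym,\ N\in\Sym_+,
\label{conv}\\
(F_{ij}(M)):=\Big(\frac{\partial F}{\partial M_{ij}}(M)\Big)>0,
\qquad\forall\ M\in U,
\label{ell}
\end{gather}
and, for some $\delta>0$,
\begin{equation}
F(M)\ne1\qquad\mbox{if }M\in U\mbox{ and }
\|M\|:=\Big(\sum_{i,j}M_{ij}^2\Big)^{1/2}<\delta.
\label{gap}
\end{equation}
The standard examples are the operators $\sigma_k^{1/k}$ on the cones
$\Gamma_k$. For a positive $C^2$ function $u$ put
$$
A^u=-\frac2{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u
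+\frac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u
-\frac2{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I.
$$
By a \emph{solution} we mean a $C^2$ function with
$$
u>0,\qquad \Delta u\le0,\qquad A^u\in U,\qquad F(A^u)=1.
$$
The main result is Theorem 1.1 of \cite{Li}.

\begin{thm}\label{main}
Assume (\ref{inv})--(\ref{gap}). Every solution $u$ in
$\R^n\setminus B_{1/2}$ satisfies
$$
\limsup_{|x|\to\infty}|x|^{\frac{n-2}2}u(x)<\infty.
$$
\end{thm}

We prove it in the following quantitative form, to which it reduces on
replacing $u$ by the Kelvin transform $|x|^{2-n}u(x/|x|^2)$.

\medskip
\noindent{\bf Theorem \ref{main}$'$.}\ {\it
Assume (\ref{inv})--(\ref{gap}). There is $C=C(n,\delta)$ such that every
solution $u$ in $B_2\setminus\{0\}$ satisfies
$$
u(p)\le C\max\Big\{|p|^{\frac{2-n}2},\
\big(\min_{\partial B_1}u\big)^{-1}\Big\},\qquad 0<|p|\le1.
$$}

The next two statements are Theorems 1.2 and 1.3 of \cite{Li}. We use the
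notation
$$
y^{x,\lambda}=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad
u_{x,\lambda}(y)=\Big(\frac\lambda{|y-x|}\Big)^{n-2}u(y^{x,\lambda}).
$$

\begin{thm}\label{global}
Assume (\ref{inv})--(\ref{ell}). Let $u$ be a solution in
$\R^n\setminus\{0\}$ which has no positive $C^2$ extension with $A^u\in U$
near the origin. Then $u$ is radial.
\end{thm}

\begin{thm}\label{local}
Assume (\ref{inv})--(\ref{gap}), and let $u$ be a solution in
$B_2\setminus\{0\}$. There are $\epsilon,C>0$ such that
\begin{gather}
u_{x,\lambda}(y)\le u(y)\qquad\mbox{if }\ 0<\lambda<|x|\le\epsilon,\ \
|y-x|\ge\lambda,\ \ 0<|y|\le1,\label{refl}\\
\Big|\frac{u(z)}{u(y)}-1\Big|\le Cr\qquad\mbox{if }\ 0<r=|y|=|z|<1.
\label{asym}
\end{gather}
\end{thm}

The proofs are carried out for $w=u^{-\frac2{n-2}}$, which we also call a
solution when $u$ is one. In this variable
$$
A^u=A_w:=w\nabla^2w-\tfrac12|\nabla w|^2I.
$$
The main tool is a comparison theorem. In it, $C^2(\overline D)$ means $C^2$
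in a neighborhood of $\overline D$.

\begin{thm}\label{comp}
Assume (\ref{conv}) and (\ref{ell}). Let $D\subset\R^n$ be bounded and open,
let $E\subset D$ be finite, and let $\sigma\in C^2(\overline D)$ satisfy
$\sigma\ge0$ and $\nabla\sigma\ne0$ in $\overline D$. Suppose that
$v\in C^2(\overline D)$ satisfies
$$
v>0,\quad A_v\in U,\quad F(A_v)\le1\qquad\mbox{in }\overline D.
$$
Suppose that $w\in C^2(D\setminus E)$ is upper semicontinuous on
$\overline D$, that $w(a)=\limsup_{y\to a}w(y)$ for $a\in E$, and that
$$
w>0,\quad\Delta w\ge0,\quad A_w\in U,\quad F(A_w)\ge1
\qquad\mbox{in }D\setminus E.
$$
If $w\le v$ in $\overline D$, and $w<v$ on the closure of
$\partial D\cap\{\sigma>0\}$, then
$$
w\le v-\epsilon\sigma\quad\mbox{in }\overline D\qquad
\mbox{for some }\epsilon>0.
$$
\end{thm}

The singular points enter only through the following lemma. It is a form of
Lemma 4.1 of Li and Li \cite{LL2}, and we include its proof.

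\begin{lem}\label{corner}
Let $w$ be bounded, $C^2$ and subharmonic in a punctured neighborhood of $a$,
and set $w(a)=\limsup_{y\to a}w(y)$. Then at most one $\xi\in\R^n$ satisfies
$$
w(a+z)\le w(a)+\xi\cdot z+o(|z|)\qquad\mbox{as }z\to0.
$$
\end{lem}

The proof of Theorem \ref{main} in \cite{Li} has three stages.
\begin{enumerate}
\item[(i)] A singular solution lying strictly above a smooth one is shown not
to touch it at the singular point \cite[Theorem 1.6]{Li}.
\item[(ii)] A sequence violating the bound is rescaled, and spheres are moved
about every center. The strong maximum principle, the Hopf lemma and (i)
exclude the three possible kinds of contact.
\item[(iii)] The contradiction is taken from the proof of the Harnack
inequality in \cite{LL2}, where a calculus lemma turns the reflection
inequalities into a gradient estimate.
\end{enumerate}
Caffarelli, Li and Nirenberg shortened and generalized (i) by using the
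barrier $\epsilon|x|$ \cite[Theorem 1.1]{CLN1}, and later gave a viscosity
version \cite{CLN3}. Their barrier presupposes strict inequality away from the
singular point, and (ii) and (iii) are unaffected. The shortest earlier proof
known to us is that of \cite{Li} with \cite{CLN1} substituted for (i). Rescaled
sequences are also used in the recent semilinear work \cite{DY}.

Two observations shorten the argument. First, one barrier on the whole
reflected annulus excludes all three kinds of contact at once. By Lemma
\ref{corner} the singular point obstructs at most one amplitude of the barrier,
and we choose another. This is Theorem \ref{comp}. Second, one center is
enough. A paraboloid finds two nearby points at which $w$ differs by more than
a factor of $2$, and the reflection exchanging these points forbids this. No
rescaled sequence, gradient estimate or Liouville theorem is needed. Apart from
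calculus, we use only the weak maximum principle for $\Delta$ and the Poisson
formula.

The ingredients have precedents. The exponential barrier is Hopf's \cite{H}.
Perturbing a smooth comparison function so that contact occurs away from the
singularity is an idea of \cite{CLN1,CLN3}. Moving spheres, and their
formulation along rays, come from \cite{LZhu,LZ,LL1}. Our way of locating the
first contact resembles the Alexandrov function of \cite{KKS}. The choice of
the point $q$ in Section 3 is Schoen's selection argument, also used in
\cite{Li}. Comparison with a paraboloid is used for the same purpose in
\cite{LL2,LN}.

Section 2 contains the proof of Theorem \ref{comp}, and Section 3 that of
Theorem \ref{main}. Section 4, which is not needed for the main result, treats
Theorems \ref{global} and \ref{local}.

\section{Proof of Theorem \ref{comp}}

\noindent{\bf Proof of Lemma \ref{corner}.}\
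For small $r$, let $H$ be harmonic in $B_r(a)$ and equal to $w$ on
$\partial B_r(a)$. The maximum principle for $w-H-\eta|y-a|^{2-n}$, with
$\eta\downarrow0$, gives $w\le H$. So $w(a)$ is at most the mean of $w$ over
$\partial B_r(a)$. If $\xi$ and $\xi'$ both have the stated property, then
$$
w(a+z)\le w(a)+\tfrac12(\xi+\xi')\cdot z-\tfrac12|(\xi-\xi')\cdot z|+o(|z|).
$$
Averaging over $|z|=r$ gives $|\xi-\xi'|\,r\le o(r)$, so $\xi=\xi'$.\qed

\noindent{\bf Proof of Theorem \ref{comp}.}\
Note first that
\begin{equation}
M,M'\in U,\quad M\le M'\qquad\Longrightarrow\qquad F(M)\le F(M').
\label{mono}
\end{equation}
Indeed, for small $\eta>0$ the segment from $M$ to $M'+\eta I$ lies in $U$ by
(\ref{conv}), and $F$ increases along it by (\ref{ell}). Now let $\eta\to0$.

The linearization of $F(A_v)$ at $v$ is
$$
L\phi=F_{ij}(A_v)\big(v\phi_{ij}+v_{ij}\phi
-(\nabla v\cdot\nabla\phi)\delta_{ij}\big).
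$$
Put $h=e^{k\sigma}$. There are $c_0,C_0>0$, independent of $k>0$, such that for
every constant $\tau$,
$$
L(h-\tau)\ge(c_0k^2-C_0k-C_0)\,h\qquad\mbox{at points where }0\le\tau\le h.
$$
Fix $k$ so that the right side is at least $1$, and let
$v_{\epsilon,\tau}=v-\epsilon(h-\tau)$. The set
$\{(y,\tau)\mid y\in\overline D,\ 0\le\tau\le h(y)\}$ is compact. Hence, for
all small $\epsilon>0$ and uniformly on this set,
\begin{equation}
A_{v_{\epsilon,\tau}}\in U,\qquad
F(A_{v_{\epsilon,\tau}})=F(A_v)-\epsilon L(h-\tau)+o(\epsilon)<1.
\label{strict}
\end{equation}

Consider $g_\epsilon=w-v+\epsilon h$. For small $\epsilon$ we have
$g_\epsilon\le\epsilon$ on $\partial D$, because $h=1$ where $\sigma=0$, and
$w-v$ is bounded above by a negative constant on the rest of $\partial D$. If
$g_\epsilon$ has a maximum at $a\in E$, then
$\xi=\nabla v(a)-\epsilon\nabla h(a)$ is as in Lemma \ref{corner}. Since
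$\nabla h(a)\ne0$, this happens for at most one $\epsilon$ for each $a$. Fix a
small $\epsilon>0$ different from these finitely many values.

Write $\max_{\overline D}g_\epsilon=g_\epsilon(y)=\epsilon\tau$, and suppose
that $\tau>1$. Then $y\in D\setminus E$, and $\tau\le h(y)$ because $w\le v$.
The function $v_{\epsilon,\tau}$ touches $w$ from above at $y$, so
$A_w(y)\le A_{v_{\epsilon,\tau}}(y)$. By (\ref{mono}) and (\ref{strict}),
$$
1\le F(A_w(y))\le F(A_{v_{\epsilon,\tau}}(y))<1,
$$
which is absurd. Thus $\tau\le1$, and
$w\le v-\epsilon(h-1)\le v-\epsilon k\sigma$.\qed

\section{Proof of Theorem \ref{main}}

We begin with two standard facts. The first is that
$$
\operatorname{tr}A_w=w\Delta w-\tfrac n2|\nabla w|^2
=-\tfrac2{n-2}u^{-\frac{n+2}{n-2}}\Delta u.
$$
So $\Delta u\le0$ means $\operatorname{tr}A_w\ge0$, and it implies
$\Delta w\ge0$. Near an isolated singularity $a$ of a solution, the minimum
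principle for $u+\eta|y-a|^{2-n}$ gives $u\ge\min_{\partial B_r(a)}u$ in
$B_r(a)\setminus\{a\}$. Hence $w$ is bounded near $a$, and we always set
$w(a)=\limsup_{y\to a}w(y)$.

The second is conformal invariance \cite{LL1}. The function corresponding to
$u_{x,\lambda}$ is
$$
w^{x,\lambda}(y)=\frac{|y-x|^2}{\lambda^2}\,w(y^{x,\lambda}).
$$
Differentiation gives $A_{w^{x,\lambda}}(y)=OA_w(y^{x,\lambda})O$, where
$O=I-2\theta\otimes\theta$ and $\theta=(y-x)/|y-x|$. By (\ref{inv}),
$w^{x,\lambda}$ is a solution near $y\neq x$ whenever $w$ is one near
$y^{x,\lambda}$.

Now let $w$ be a solution in $B_2\setminus\{0\}$, and let
$K=\max_{\overline B_{7/4}}w$.

\begin{lem}\label{spheres}
Let $\overline B_R(x)\subset\overline B_{7/4}$ and $0<\Lambda<\min\{|x|,R\}$.
Suppose that
\begin{equation}
w>K\Lambda^2/R^2\qquad\mbox{in }\overline B_{\Lambda^2/R}(x).
\label{bdry}
\end{equation}
Then
$$
\frac{w(x+t\theta)}t<\frac{w(x+s\theta)}s\qquad
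\mbox{if }\ 0<s<t\le R,\ \ st\le\Lambda^2,\ \ |\theta|=1.
$$
\end{lem}

\noindent{\bf Proof.}\
Let $W(t,\theta)=w(x+t\theta)/t$. For $0<s\le t\le R$ and $st\le\Lambda^2$,
define
$$
Q(s,t,\theta)=\frac{W(s,\theta)-W(t,\theta)}{t-s}\quad(s<t),\qquad
Q(s,s,\theta)=-\partial_sW(s,\theta).
$$
We must show that $Q>0$. Here $s\le\Lambda$, and $w$ is $C^1$ near
$\overline B_\Lambda(x)$ and upper semicontinuous everywhere. So $Q$ is lower
semicontinuous, and it is continuous at points with $s=t$.

There is $t_0>0$ with $\partial_tW<0$ for $t\le t_0$. Moreover $W\le K/t_0$ for
$t\ge t_0$, while $W(s,\theta)\to\infty$ uniformly as $s\to0$. Hence $Q>0$ when
$s$ is small, and the set $\{Q\le0\}$ is compact. Also $Q>0$ when $t=R$, since
then $s\le\Lambda^2/R$ and (\ref{bdry}) gives
$W(s,\theta)>K/R\ge W(R,\theta)$.

Suppose that $\{Q\le0\}$ is not empty, and let $\lambda^2$ be the minimum of
$st$ on it. For $y=x+t\theta$ with $t>\lambda$ we have
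\begin{equation}
Q(\lambda^2/t,t,\theta)=\frac{w^{x,\lambda}(y)-w(y)}{|y-x|^2-\lambda^2}.
\label{Q}
\end{equation}
This is nonnegative, as we see by letting $s\uparrow\lambda^2/t$ in
$Q(s,t,\theta)>0$, and it is positive for $t=R$. So Theorem \ref{comp} applies
with
$$
D=B_R(x)\setminus\overline B_\lambda(x),\quad E=D\cap\{0\},\quad
v=w^{x,\lambda},\quad\sigma=|y-x|^2-\lambda^2.
$$
It shows that (\ref{Q}) is at least some $\epsilon>0$. By continuity
$Q(\lambda,\lambda,\theta)\ge\epsilon$ as well. Thus $Q>0$ wherever
$st=\lambda^2$, contrary to the choice of $\lambda$.\qed

\noindent{\bf Proof of Theorem \ref{main}$'$.}\
Let $c=\frac13\sqrt{\delta/n}$. We claim that
\begin{equation}
w(p)\ge\min\Big\{\frac{c\,|p|}{24},\ \frac{c^2}{16K}\Big\},\qquad0<|p|\le1.
\label{claim}
\end{equation}
Suppose this fails at $p$, and put $\rho=|p|/4$. Let $q$ maximize
$(\rho-|y-p|)/w(y)$ over $\overline B_\rho(p)$, and put $d=\rho-|q-p|>0$ and
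$r=w(q)/c$. By maximality, $w(q)\le w(p)\,d/\rho$, and $w\ge w(q)/2$ in
$\overline B_{d/2}(q)$. The failure of (\ref{claim}) then gives $r<d/6$ and
$r<c/(16K)$. Therefore $\overline B_{3r}(q)\subset B_\rho(p)$ and
\begin{equation}
w\ge\frac{cr}2>8Kr^2\qquad\mbox{in }\overline B_{3r}(q).
\label{low}
\end{equation}

There is a point $y\in\overline B_r(q)$ with
\begin{equation}
w(y)>2w(q).
\label{double}
\end{equation}
Otherwise the function $w(z)-w(q)|z-q|^2/r^2$ is at most $w(q)$ on
$\partial B_r(q)$ and equals $w(q)$ at the center, so it has an interior
maximum. At that point
$$
A_w\le w\nabla^2w\le2w(q)\cdot\frac{2w(q)}{r^2}\,I=4c^2I.
$$
As $\operatorname{tr}A_w\ge0$, the absolute values of the eigenvalues of $A_w$
sum to at most twice the sum of the positive ones. So
$\|A_w\|\le8nc^2<\delta$, which contradicts (\ref{gap}).

Write $y=q+s\theta$ with $0<s\le r$ and $|\theta|=1$, and take
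$$
x=q-s\theta,\qquad\Lambda=\sqrt2\,s,\qquad R=\tfrac12.
$$
Then $\overline B_\Lambda(x)\subset\overline B_{3r}(q)$, so $\Lambda<|x|$ and
$|x|\le5/4$. Also $\Lambda<2s<R$, since $r<1/24$. Condition (\ref{bdry})
follows from (\ref{low}), because $K\Lambda^2/R^2\le8Kr^2$. Lemma
\ref{spheres} with $t=2s$ gives $w(y)<2w(q)$. This contradicts (\ref{double})
and proves (\ref{claim}).

Finally, let $m=\min_{\partial B_1}u$. By the minimum principle, $u\ge m$ in
$B_1\setminus\{0\}$, and $u(y)\ge m(|y|^{2-n}-2^{2-n})$ for $1\le|y|<2$. Hence
$K^{\frac{n-2}2}\le C(n)/m$. Raising (\ref{claim}) to the power $\frac{2-n}2$
gives Theorem \ref{main}$'$, and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{global} and Theorem \ref{local}}

Both proofs end with the same remark. Let $y\ne z$ and $|y|=|z|=r<\ell$. Let
$x$ be the point with $|x|=\ell$ on the ray from $y$ through $z$. Then
$z=x+s\theta$ and $y=x+t\theta$, where $|\theta|=1$, $s<t$ and
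$st=\ell^2-r^2<|x|^2$. If $w(x+t\theta)/t\le w(x+s\theta)/s$, it follows that
\begin{equation}
\frac{w(y)}{w(z)}\le\frac ts\le\frac{\ell+r}{\ell-r}.
\label{chord}
\end{equation}

\noindent{\bf Proof of Theorem \ref{global}.}\
Fix $x\ne0$, and define $Q$ as in the proof of Lemma \ref{spheres}, now for all
$0<s\le t$ with $st<|x|^2$. It suffices to show that $Q>0$, for then we may let
$\ell\to\infty$ in (\ref{chord}).

Suppose not. Choose $(s_j,t_j,\theta_j)$ in $\{Q\le0\}$ such that $s_jt_j$
tends to its infimum $\lambda^2<|x|^2$ on this set. The number
$\beta=\limsup_{|y|\to\infty}w(y)/|y|^2$ is finite, since $w^{x,1}$ is bounded
near its isolated singularity $x$. Along a subsequence, one of two cases
occurs.
\begin{enumerate}
\item[(a)] The $t_j$ are bounded. As in Lemma \ref{spheres}, the $s_j$ stay
away from $0$, and $Q\le0$ at some point with $st=\lambda^2$.
\item[(b)] $t_j\to\infty$. Then $s_j\to0$, and
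$w(x+s_j\theta_j)\le s_jt_j\,w(x+t_j\theta_j)/t_j^2$ gives
$w(x)\le\lambda^2\beta$.
\end{enumerate}
In either case $\lambda>0$. As before, $w\le w^{x,\lambda}$ outside
$B_\lambda(x)$. Equivalently, $\tilde w:=w^{x,\lambda}\le w$ in
$\overline B_\lambda(x)$. In this ball $w$ is a solution, $\tilde w$ is a
solution off $E=\{x,0^{x,\lambda}\}$, and $\tilde w(x)=\lambda^2\beta$.

If $\tilde w\equiv w$ in $B_\lambda(x)\setminus E$, then $w^{x,\lambda}$
extends $w$ as a solution across $0$, contrary to hypothesis. So $\tilde w<w$
on some ball $\overline B_\eta(a)\subset B_\lambda(x)\setminus E$. Apply
Theorem \ref{comp} to $\tilde w\le w$ with
$$
D=B_\lambda(x)\setminus\overline B_\eta(a),\qquad
\sigma(z)=\frac{\lambda^2-|z-x|^2}{|z-a|^2}.
$$
This $\sigma$ is admissible, because in $\overline D$
$$
(z-a)\cdot\nabla\sigma
=-\frac{2\,[\lambda^2-(z-x)\cdot(a-x)]}{|z-a|^2}<0.
$$
We obtain, for some $\epsilon>0$,
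$$
w(z)-\tilde w(z)\ge\epsilon(\lambda^2-|z-x|^2)\qquad
\mbox{in }\overline B_\lambda(x).
$$
At $z=x$ this excludes (b). At $z=x+s\theta$, $0<s<\lambda$, it reads
$Q(s,\lambda^2/s,\theta)\ge\epsilon$. By continuity the same holds for
$s=\lambda$, and (a) is excluded too.\qed

\noindent{\bf Proof of Theorem \ref{local}.}\
By (\ref{claim}), there is $c_1>0$ with $w(p)\ge c_1|p|$ for $0<|p|\le1$. Take
$R=3/2$ and $0<\epsilon<\min\{1/4,\,c_1/(2K)\}$. If
$0<\Lambda<|x|\le\epsilon$, then $\Lambda^2/R\le|x|/2$, so
$$
w\ge\frac{c_1|x|}2>K|x|^2\ge\frac{K\Lambda^2}{R^2}\qquad
\mbox{in }\overline B_{\Lambda^2/R}(x).
$$
Thus Lemma \ref{spheres} applies. Since
$\overline B_1\subset\overline B_R(x)$, it gives (\ref{refl}). It also gives
(\ref{chord}) with $\ell=\epsilon$. Exchanging $y$ and $z$, we obtain
(\ref{asym}) for $r\le\epsilon/2$. For $\epsilon/2<r<1$, (\ref{asym}) follows
from $c_1r\le w\le K$.\qed

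\begin{rem}\rm
The singular comparison theorem \cite[Theorem 1.6]{Li} is the case of Theorem
\ref{comp} with $|x|=1/2$, $D=B_1(x)\setminus\overline B_{1/4}(x)$,
$E=\{0\}$ and $\sigma=|y-x|^2-1/16$. The conclusion at the origin is
$\limsup_{y\to0}w(y)<v(0)$.
\end{rem}

\end{document}
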